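\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The singularity in the entropy of large graphs, by edge exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only finite graphs, of the theorem of Radin
and Sadun that the entropy of large graphs with edge density $e$ and
triangle density $t$ is nondifferentiable along the curve $t=e^3$.
\end{abstract}

\maketitle

\section{Introduction}

Extremal graph theory asks which densities of edges and triangles can
occur together in a large graph. The answer, completed by Razborov
\cite{Ra}, is a compact region $R$ of the plane. At a point inside $R$
one can go on to ask how many graphs have those densities, and whether
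the count varies smoothly with the point. Radin and Sadun \cite{RS2}
showed that it does not: there is a phase transition on the curve traced
out by graphs with independent edges. This paper gives an elementary
proof of their theorem.

A simple graph $G$ on the vertex set $\{1,\dots,n\}$, with edge set
$E(G)$ and triangle set $T(G)$, has densities
$e(G)=|E(G)|/\binom n2$ and $t(G)=|T(G)|/\binom n3$. Let
$Z^{n,\alpha}_{e,t}$ count the graphs with
\begin{equation}\label{window}
|e(G)-e|<\alpha \quad\hbox{and}\quad |t(G)-t|<\alpha ,
\end{equation}
and define the entropy density
\begin{equation}\label{entropy}
s(e,t)=\lim_{\alpha\downarrow0}\lim_{n\to\infty}
\frac{\ln Z^{n,\alpha}_{e,t}}{n^2}.
\end{equation}
These limits exist by \cite{RS1}. Our argument does not depend on that
fact, since it bounds the $\limsup$ from above and the $\liminf$ from
below. The following is Theorem 1.1 of \cite{RS2}, with absolute
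constants in place of constants depending on $e$.

\begin{thm}\label{main}
Let $0<e<1$ and $(e,t)\in R$. Then
\begin{equation}\label{linear}
s(e,e^3)-s(e,t)\ge \tfrac23\,|t-e^3| .
\end{equation}
In particular $s(e,\cdot)$ is largest at $t=e^3$ and has no derivative
at that point. If $t<e^3$, then moreover
\begin{equation}\label{twothirds}
s(e,e^3)-s(e,t)\ge |t-e^3|^{2/3}.
\end{equation}
\end{thm}

The proof in \cite{RS2} starts from a formula for $s(e,t)$ as a maximum
over graphons \cite{RS1}, as do the sharper local results in
\cite{KRRS,NRS2}. That formula rests on the large deviation principle of
Chatterjee and Varadhan \cite{CV}, and so on graph limits and
Szemer\'edi's regularity lemma. We use none of these. Instead we choose
one of the graphs to be counted uniformly at random, expose its edges
one at a time, and record in a matrix $P$ the conditional probability of
each edge just before it is exposed. The logarithm of the number of
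graphs is exactly the expected entropy of the entries of $P$, and a
fourth moment shows that $P$ has nearly the same densities as the graph.
It then remains to bound the entropy of a single finite matrix.

In that last step we keep the idea of \cite{RS2}: the loss of entropy
controls a variance, which controls the triangle density through a sum
of cubed eigenvalues. Taking the eigenvalues of $P$ itself removes the
expansion about a constant. One of the two resulting inequalities also
appears in \cite[\S6.1]{RS2} and in \cite{LZ}.

Other ways around the regularity lemma are known. Cook and Dembo
\cite{CD}, and Neeman, Radin and Sadun \cite{NRS1}, take union bounds
over nets of low rank matrices. Closest to our approach is that of Kozma
and Samotij \cite{KS}, who also study the entropy of a uniformly chosen
constrained graph. They use the pigeonhole principle and Pinsker's
inequality to find a set of edges given which the others are nearly
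independent. Here no net and no approximate independence is needed.
Comparing a measure with a product measure one coordinate at a time is
Marton's method \cite{Ma}, which Augeri \cite{Au} applied to nonlinear
large deviations. The fourth moment is the standard trace method
\cite{FK,CGW}, used here for martingale differences in place of
independent entries. We begin with that estimate.

\section{Edge exposure}

For a symmetric $n\times n$ matrix $M$ with entries in $[0,1]$, put
\[
\eps(M)=\frac1{n^2}\sum_{i,j}M_{ij},\qquad
\tau(M)=\frac{\Tr M^3}{n^3},\qquad
v(M)=\frac1{n^2}\sum_{i,j}M_{ij}^2-\eps(M)^2 .
\]
Thus $v(M)$ is the variance of the entries. If $A$ is the adjacency
matrix of $G$, then $\eps(A)$ and $\tau(A)$ are within $3/n$ of $e(G)$
and $t(G)$.

Now let $G$ be a random graph on $\{1,\dots,n\}$, with any distribution,
and let $A$ be its adjacency matrix. Fix an order on the pairs of
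distinct vertices, and define a random symmetric matrix $P$ by
$P_{ii}=0$ and
\[
P_{ij}=\E\big[A_{ij}\ \big|\ A_{kl}
\hbox{ for all pairs $\{k,l\}$ before $\{i,j\}$}\big].
\]

\begin{lem}\label{exposure}
Whatever the distribution of $G$,
\[
\E\big(|\eps(A)-\eps(P)|+|\tau(A)-\tau(P)|\big)\le 4(2/n)^{1/4}.
\]
\end{lem}

\begin{proof}
Let $D=A-P$, and let $\|D\|$ be its operator norm. Then
\[
\|D\|^4\le \Tr D^4=\sum_{i,j,k,l}D_{ij}D_{jk}D_{kl}D_{li}.
\]
A term with four distinct indices has expectation zero. Indeed, given
everything exposed before the last of its four pairs, three factors are
determined and the fourth has mean zero. Since $D$ has zero diagonal,
any other nonzero term has $i=k$ or $j=l$. There are at most $2n^3$ such
terms, each at most $1$. So $\E\|D\|^4\le2n^3$, and
$\E\|D\|/n\le(2/n)^{1/4}$.

For $y,z\in[0,1]^n$ we have $|y^TDz|\le n\|D\|$. Taking
$y=z=(1,\dots,1)$ gives $|\eps(A)-\eps(P)|\le\|D\|/n$. Also
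\[
\Tr A^3-\Tr P^3=\Tr(ADA)+\Tr(ADP)+\Tr(PDP),
\]
and the right side is a sum of $3n$ diagonal entries, each of the form
$y^TDz$. Hence $|\tau(A)-\tau(P)|\le3\|D\|/n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Define a continuous function on $[0,1]^2$ by
\[
\phi(x,y)=\begin{cases}(x^3-y)^{2/3} & \hbox{if } y\le x^3,\\
y^{2/3}-x^2 & \hbox{if } y\ge x^3.\end{cases}
\]

\begin{lem}\label{variance}
Every symmetric matrix $M$ with entries in $[0,1]$ satisfies
$v(M)\ge\phi(\eps(M),\tau(M))$.
\end{lem}

\begin{proof}
The eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $M/n$ satisfy
$\sum\lambda_i^2=\eps^2+v$ and $\sum\lambda_i^3=\tau$. Testing on a
constant vector gives $\lambda_1\ge\eps\ge0$, so
$\sum_{i\ge2}\lambda_i^2\le v$. Apply the inequality
$\sum|\lambda_i|^3\le(\sum\lambda_i^2)^{3/2}$ once with $\lambda_1$
omitted and once with it included. This gives
\[
\eps^3-v^{3/2}\le\tau\le(\eps^2+v)^{3/2},
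\]
and the two sides yield the two cases of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h(u)=-u\ln u-(1-u)\ln(1-u)$, with $h(0)=h(1)=0$, and let
$F(x,y)=\frac12h(x)-\phi(x,y)$.

We first bound $s(e,t)$ from above. We may assume that
$Z=Z^{n,\alpha}_{e,t}$ is positive. Let $G$ be uniform among the $Z$
graphs satisfying \eqref{window}. The probability of the observed graph
is the product of the successive conditional probabilities:
\[
\frac1Z=\prod_{i<j}P_{ij}^{A_{ij}}(1-P_{ij})^{1-A_{ij}}.
\]
Given the earlier pairs, the logarithm of the factor for $\{i,j\}$ has
mean $-h(P_{ij})$. Hence
\begin{equation}\label{chain}
\ln Z=\E\sum_{i<j}h(P_{ij})=\frac12\,\E\sum_{i,j}h(P_{ij}).
\end{equation}
Since $h''(u)=-1/[u(1-u)]\le-4$, the function $h(u)+2u^2$ is concave.
Jensen's inequality and Lemma \ref{variance} therefore give
\begin{equation}\label{jensen}
\frac1{2n^2}\sum_{i,j}h(P_{ij})\le\frac12h(\eps(P))-v(P)
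\le F(\eps(P),\tau(P)).
\end{equation}
By \eqref{window}, Lemma \ref{exposure} and Markov's inequality,
$\eps(P)$ and $\tau(P)$ are within $2\alpha$ of $e$ and $t$ with
probability tending to $1$ as $n\to\infty$. The function $F$ is bounded
and continuous, so \eqref{chain} and \eqref{jensen} imply, on letting
$n\to\infty$ and then $\alpha\downarrow0$, that
\begin{equation}\label{upper}
s(e,t)\le F(e,t)=\tfrac12h(e)-\phi(e,t).
\end{equation}

Next we bound $s(e,e^3)$ from below. Let $G$ have independent edges,
each with probability $e$. Every off-diagonal entry of $P$ is now $e$,
so $\eps(P)\to e$ and $\tau(P)\to e^3$. By Lemma \ref{exposure}, for
large $n$ the graph $G$ satisfies \eqref{window} with $t=e^3$ with
probability at least $1/2$. A given graph of edge density $x$ has
probability $\exp\big(-\binom n2[h(e)+(x-e)h'(e)]\big)$. Hence
\[
Z^{n,\alpha}_{e,e^3}\ge
\tfrac12\exp\Big(\tbinom n2\big[h(e)-\alpha|h'(e)|\big]\Big),
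\]
and $s(e,e^3)\ge\frac12h(e)$. Together with \eqref{upper} this gives
\begin{equation}\label{gap}
s(e,e^3)-s(e,t)\ge\phi(e,t).
\end{equation}

For $t<e^3$ this is \eqref{twothirds}, which implies \eqref{linear}
because $|t-e^3|\le1$. For $t\ge e^3$ it implies \eqref{linear} because
$y^{2/3}$ has slope at least $2/3$ on $(0,1]$. Finally, by
\eqref{linear} the difference quotients of $s(e,\cdot)$ at $e^3$ are at
least $2/3$ on the left and at most $-2/3$ on the right, so there is no
derivative.
\end{proof}

The constant $1$ in \eqref{twothirds} is the best that holds for all
$e$, since by \cite{RS2} one has
$s(\frac12,\frac18-\delta^3)=\frac12h(\frac12+\delta)
=\frac12\ln2-\delta^2+O(\delta^4)$.
For a particular $e$, let $C(e)\ge2$ be the largest constant such that
\[
h(u)\le h(e)+h'(e)(u-e)-C(e)(u-e)^2 \qquad (0\le u\le1).
\]
Use this in place of Jensen's inequality in \eqref{jensen}, noting that
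the mean of $(P_{ij}-e)^2$ over all entries is at least $v(P)$. The right
side of \eqref{gap} is then multiplied by $C(e)/2$, which is the
constant $f_-(e)$ appearing in the proof in \cite{RS2}.

\section{Other graph models}

The same argument gives the extension in \cite[\S4]{RS2} to other
subgraphs. Let $H$ be a simple graph on $\{1,\dots,\ell\}$ with $k\ge1$
edges, and put
\[
t(H,M)=\frac1{n^\ell}\sum_{i_1,\dots,i_\ell}\ \prod_{\{a,b\}\in E(H)}
M_{i_ai_b}.
\]
Define $s_H(e,t)$ as in \eqref{entropy}, with $t(H,A)$ in place of
$t(G)$.

\begin{thm}
For $0<e<1$ and every attainable pair $(e,t)$,
\[
s_H(e,e^k)-s_H(e,t)\ge2^{-k}|t-e^k|.
\]
\end{thm}

\begin{proof}
As in the counting lemma of \cite{LS}, change $A$ to $P$ on one edge of
$H$ at a time. Fixing the indices of the vertices not on that edge shows
that each change is an average of terms $n^{-2}y^TDz$ with
$y,z\in[0,1]^n$. So $|t(H,A)-t(H,P)|\le k\|D\|/n$, and Lemma
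\ref{exposure} holds for $t(H,\cdot)$ with $k+1$ in place of $4$.

Next write $M_{ij}=\eps+Q_{ij}$, where $\eps=\eps(M)$, and expand
$t(H,M)$ into $2^k$ terms. The term with no factor $Q$ is $\eps^k$, and
those with one such factor vanish. Each remaining term is at most $v(M)$
in absolute value: apply the Cauchy--Schwarz inequality to two of its
factors $Q$, and bound all other factors by $1$. Thus Lemma
\ref{variance} holds for $t(H,\cdot)$ with $\phi(x,y)=2^{-k}|y-x^k|$.
The proof of \eqref{gap} now applies with $e^k$ in place of $e^3$.
\end{proof}

\end{document}
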